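\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbf I}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mr}{\mathrm}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Wr}{\mathrm{wr}}
\newcommand{\unr}{\mathrm{unr}}
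\newcommand{\af}{\mathrm{aff}}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[A uniform reduction for unipotent representations]{Unipotent representations of ramified $p$-adic groups: a uniform reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solleveld's local Langlands correspondence for the unipotent representations of an arbitrary connected reductive group $G$ over a non-archimedean local field, including its functoriality and the Hiraga--Ichino--Ikeda formula. We attach to $G$ a group $G'$ that splits over an unramified extension, and a torus $C$ mapping to the centre of $G'$. Both sides of the correspondence for $G$ turn out to be the parts of the two sides for $G'$ that are trivial on $C$. No classification of ramified groups is used.
\end{abstract}

\maketitle
\tableofcontents

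\section*{Introduction}

Throughout, $F$ is a non-archimedean local field whose residue field $k$ has characteristic $p$ and $q$ elements, $\mc G$ is a connected reductive $F$-group and $G = \mc G(F)$. An irreducible smooth complex representation of $G$ is unipotent when its restriction to some parahoric subgroup contains the inflation of a cuspidal unipotent representation of the reductive quotient.

Lusztig \cite{Lus2,Lus3} parametrized these representations for adjoint simple groups that split over the maximal unramified extension $F_\nr$. Feng, Opdam and Solleveld \cite{FOS1,Sol1,Sol2,Opd2,FOS2} treated all $F_\nr$-split groups, and Solleveld \cite{Sol3} then removed the splitting hypothesis. His proof runs through the list of ramified simple groups, handles supercuspidal representations of reductive groups by counting, and adapts the proofs of those five papers one after another. We deduce the general theorem from the \emph{statements} known in the $F_\nr$-split case, by one construction that applies to every reductive group.

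Let $\I$ be the inertia subgroup of the Weil group $\mb W_F$. An L-parameter $\phi : \mb W_F \times SL_2(\C) \to G^\vee \rtimes \mb W_F$ is unramified if $\phi(i) = (1,i)$ for $i \in \I$. Take the image of $Z_{G^\vee}(\phi)$ in $G^\vee_\ad$, let $Z^1(\phi)$ be its preimage in $G^\vee_\Sc$, and put $\mc S_\phi = \pi_0(Z^1(\phi))$. Fix an extension $\chi^e_{\mc G}$ to $Z(G^\vee_\Sc)$ of the Kottwitz invariant $\chi_{\mc G} \in \Irr(Z(G^\vee_\Sc)^{\mb W_F})$. We write $\Phi_{\nr,e}(G)$ for the set of $G^\vee$-classes of pairs $(\phi,\rho)$, where $\phi$ is unramified and $\rho \in \Irr(\mc S_\phi)$ lies over $\chi^e_{\mc G}$. Forgetting $\rho$ gives the set $\Phi_\nr(G)$ of relevant unramified parameters. The weakly unramified characters of $G$, those trivial on all parahoric subgroups, form a group $X_\Wr(G) \cong (Z(G^\vee)^\I)_\Fr$.

\begin{thmintro}[\cite{Sol3}]\label{thm:main}
There is a family of bijections
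\[
\Irr_\unip(G) \to \Phi_{\nr,e}(G), \qquad \pi \mapsto (\phi_\pi,\rho_\pi),
\]
indexed by all $F$ and $\mc G$, with inverses $(\phi,\rho) \mapsto \pi(\phi,\rho)$, such that:
\begin{enumerate}[(a)]
\item The family respects direct products.
\item The bijections are $X_\Wr(G)$-equivariant.
\item $Z(G)$ acts on $\pi$ by the character attached to $\phi_\pi$ in \cite[\S 10.1]{Bor}.
\item Tempered representations correspond to bounded parameters.
\item Essentially square-integrable representations correspond to discrete parameters.
\item Supercuspidal representations correspond to cuspidal enhanced parameters.
\item The bijections for $G$ and its Levi subgroups intertwine the cuspidal support maps for representations and for enhanced parameters \cite{AMS}.
\item If $P = MU$ is parabolic and $(\phi,\rho^M) \in \Phi_{\nr,e}(M)$ is bounded, then $I_P^G \pi(\phi,\rho^M) \cong \bigoplus_\rho [\rho^M : \rho]_{\mc S^M_\phi} \, \pi(\phi,\rho)$.
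\item The Langlands classifications for representations and for enhanced parameters \cite{SiZi} correspond.
\item The family respects restriction of scalars.
\item Let $\eta : \tilde{\mc G} \to \mc G$ have commutative cokernel, with $\ker \mr d\eta$ central. For $\phi \in \Phi_\nr(G)$, the pullbacks $\eta^*\pi$ with $\phi_\pi = \phi$ are completely reducible, and their constituents are exactly the representations with parameter ${}^L\eta \circ \phi$.
\item The Plancherel density is given by the HII formula \eqref{eq:HII}.
\end{enumerate}
Among parametrizations that respect parabolic induction, (a), (c), (k) and (l) determine each $\phi_\pi$ up to a twist by a weakly unramified character trivial on $Z(G)$.
\end{thmintro}

Since $G_\ad$ may permute an L-packet, enhancements always depend on normalizing choices. As usual, Levi subgroups, products, central quotients and Weil restrictions carry the induced choices.

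Here is the content of (l). Let $\psi$ be an additive character of $F$ of order 0 and let $\mb a$ be the Artin conductor of $\mr{Lie}(G^\vee)$. We use the Haar measure of \cite{Sol3}, for which a parahoric subgroup with reductive quotient $\overline{\mc P}$ has volume
\begin{equation}\label{eq:vol}
|\overline{\mc P}(k)| \, q^{-(\mb a + \dim \overline{\mc P} + \dim G^{\vee,\I})/2} .
\end{equation}
Let $\delta \in \Irr_\unip(M)$ be square-integrable modulo centre, and let $\mc O$ be its orbit under the group $X_\unr(M)$ of unitary unramified characters. Let $A_M$ be the maximal split central torus of $M$. Following \cite[pp.~239, 302]{Wal}, $\mr d\mc O$ is the measure that corresponds locally, via central characters, to the Plancherel measure of $A_M$. Then (l) says that the Plancherel density at $I_P^G \delta$ is
\begin{equation}\label{eq:HII}
\dim(\rho_\delta) \, |Z_{(M/A_M)^\vee}(\phi_\delta)|^{-1} \, |\gamma(0,\Ad_{G,M} \circ \phi_\delta,\psi)| \, \mr d\mc O ,
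\end{equation}
where $\Ad_{G,M}$ is the action of ${}^L M$ on $\mr{Lie}(G^\vee)/\mr{Lie}(Z(M^\vee)^{\mb W_F})$. This is \cite[Conjecture 1.5]{HII} with constant $c_M = 1$.

The uniqueness assertion is meant as in the results from which \cite{Sol3} derives it, namely \cite[Theorem 1]{FOS1}, \cite[Theorem 4.5.1]{Opd2} and \cite[Theorem 2.1]{FOS2}. Thus supercuspidal formal degrees and $\gamma$-factors are compared as functions of $q$, and parametrizations must respect parabolic induction, by which we mean (d), (g) and (i). The last proviso is not written in \cite[Theorem 1]{Sol3}, but one cannot do without such a condition: exchanging the parameters of two non-tempered representations of split $G_2$ disturbs none of (a), (c), (k), (l).

We start from the same earlier work as \cite{Sol3}, and we need it only over unramified extensions of $\Q_p$.

\begin{thmintro}\label{thm:input}
\textup{(\cite[Theorem 1]{Sol1}, \cite[Theorem 3]{Sol2}, \cite[Theorems 2.1 and 6.5]{FOS2})}
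For groups that split over an unramified extension there is a family of bijections with properties (a)--(l). If $\eta$ is the quotient by a central subgroup and ${}^L\eta$ induces an isomorphism $\mc S_\phi \to \mc S_{{}^L\eta \circ \phi}$, then $\eta^*\pi(\phi,\rho) = \pi({}^L\eta \circ \phi,\rho)$.
\end{thmintro}

Let us outline the proof. Unramified parameters take their values in $G^{\vee,\I}$, which may be disconnected. By enlarging its centre we embed it in the dual of a connected group $G'$ covered by Theorem \ref{thm:input}:
\[
1 \to G^{\vee,\I} \to G'^\vee \to C^\vee \to 1 .
\]
In Section \ref{sec:comp} we construct $G'$, so that the Iwahori--Weyl group of $G$ is the quotient of that of $G'$ by $X_*(C)$. In Sections \ref{sec:finite} and \ref{sec:Hecke} we give every unipotent Hecke algebra a preferred basis, whose structure constants are the same for $G$ and $G'$. This identifies the unipotent representations of $G$ with those of $G'$ that are trivial on $C$. Because the bases are natural, the identification commutes with parabolic induction and pullback. The one computation needed is a sign in types $B$ and $C$, which we get from a congruence. Section \ref{sec:Lpar} contains the parallel statement for parameters. In Section \ref{sec:LLC} we restrict the correspondence for $G'$, and in Section \ref{sec:unique} we prove uniqueness.

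The comparison with an $F_\nr$-split group goes back to Lusztig \cite[\S 10.13]{Lus3}. It is carried out for simple groups in \cite{Sol3}, from which we take the word ``companion''. The root system involved was studied by Haines \cite{Hai1,Hai2}. Fujii \cite[\S 4.3]{Fuj} defines companions of adjoint and simply connected groups directly by $G'^\vee = G^{\vee,\I}$, and Ohara \cite{Oha} compares parameters of Hecke algebras with those for $F_\nr$-split groups. Our torus $C$ is modelled on the $z$-extensions of Langlands and Kottwitz. The structure of the Hecke algebras is due to Morris \cite{Mor1} and Lusztig \cite{Lus2}; we add a normalization that is natural in $G$.

\section{Companion groups}
\label{sec:comp}

Let $F'$ be the unramified extension of $\Q_p$ with residue field $k$. We write $\Fr$ for a Frobenius element of $F$ or of $F'$.

We recall some Bruhat--Tits theory \cite{KaPr,Ric}. Choose a maximal $F$-split torus $\mc S$ of $\mc G$, and a maximal $F_\nr$-split torus that contains $\mc S$ and is defined over $F$. The centralizer $\mc T$ of the latter is a maximal torus, unique up to $G$-conjugacy, and it lies in a Borel $F_\nr$-subgroup $\mc B$. Put $X = X_*(\mc T)_\I$. The images of the simple coroots form a basis of a subgroup $Q \subset X$, and we put $\Omega_\nr = X/Q$. The Iwahori--Weyl group $W_\nr$ of $\mc G(F_\nr)$ sits in exact sequences
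\[
1 \to X \to W_\nr \to W_0 \to 1, \qquad 1 \to W_\af \to W_\nr \to \Omega_\nr \to 1 .
\]
It acts on the apartment $\A$ of $\mc T$ in the reduced building over $F_\nr$, an affine space under $Q \otimes \R$. There $W_\af$ acts faithfully, as an affine Weyl group with translation lattice $Q$ and finite Weyl group $W_0$. In particular
\begin{equation}\label{eq:emb}
W_\nr \to \mr{Aff}(\A) \times \Omega_\nr \quad \text{is injective.}
\end{equation}
Frobenius acts on these objects with finite order and stabilizes an alcove. Every $w \in W := W_\nr^\Fr$ has a representative $\dot w \in N_G(\mc T)$, and $X_\Wr(G)$ is the character group of $\Omega := \Omega_\nr^\Fr$.

Extend $(\mc B,\mc T)$ to an $F_\nr$-pinning. Then $\Fr = \Ad(n) \circ \theta$ on $\mc G(F_\nr)$, where $n \in \mc G_\ad(F_\nr)$ normalizes $\mc T$ and $\theta$ preserves the pinning. As $\theta$ is the Frobenius of the quasi-split inner form, it fixes a special vertex $x \in \A$. We use $x$ to write $W_\nr = X \rtimes W_0$. The invariant $\chi_{\mc G}$ comes from the image of $n$ under the Kottwitz homomorphism. So, up to a universal sign,
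\begin{equation}\label{eq:kott}
\chi_{\mc G} \text{ is the image of the vector } \Fr(x) - x \in X_*(\mc T_\ad)_\I .
\end{equation}

On the dual side we use the following results of Steinberg, see \cite[\S 4]{Hai1}. The group $G^{\vee,\I,\circ}$ is reductive, with Weyl group $W_0$ and a $\Fr$-stable pinning. Its maximal torus is the identity component of $T^{\vee,\I} = \Hom(X,\C^\times)$, and its simple roots are the basis elements of $Q$. If $G^\vee$ is adjoint or simply connected, then $G^{\vee,\I}$ is connected. Hence $(G^\vee_\Sc)^\I \to (G^\vee_\ad)^\I$ is onto, and
\begin{equation}\label{eq:centre}
G^{\vee,\I} = Z(G^\vee)^\I \cdot G^{\vee,\I,\circ}, \qquad G^{\vee,\I,\circ} = \mr{im}\big( (G^\vee_\Sc)^\I \to G^\vee \big).
\end{equation}

\begin{defn}
A \emph{companion} of $\mc G$ is an $F'_\nr$-split connected reductive $F'$-group $\mc G'$, with tori as above, together with $\Fr$-equivariant maps
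\[
\A' \xrightarrow{\sim} \A \ \text{ (affine)}, \qquad \pr : W'_\nr \to W_\nr \ \text{ (a surjective homomorphism)}.
\]
We require that they intertwine the actions, that $\pr(W'_\af) = W_\af$, and that $Y := \ker(\pr)$ has torsion-free coinvariants $Y_\Fr$.
\end{defn}

We identify $\A' = \A$, $W'_\af = W_\af$ and $Q' = Q$. Since $Y$ acts trivially on $\A$, it consists of central cocharacters of $\mc G'$. Let $\mc C$ be the unramified $F'$-torus with cocharacter lattice $Y$. It maps to the centre of $\mc G'$, with finite kernel. The condition on $Y_\Fr$ says that $H^1(\mr{Gal}(F_\nr/F),Y) = 0$, and also that $(C^\vee)^\Fr$ is connected. Therefore
\begin{equation}\label{eq:quot}
X = X'/Y, \qquad W = W'/Y^\Fr, \qquad \Omega = \Omega'/Y^\Fr .
\end{equation}
For example, a ramified $U_1$ has $X = \Z/2\Z$. One may take $\mc C = \mc G' = GL_1$, with $\mc C \to \mc G'$ the squaring map.

A homomorphism $\eta : \tilde{\mc G} \to \mc G$ as in Theorem \ref{thm:main}(k) identifies the adjoint groups \cite[\S 5]{Sol2}. After conjugation by $G$ it respects the chosen tori, and it identifies the apartments. A \emph{lift} of $\eta$ is a homomorphism of the same kind between companions, which respects the tori, is the identity on $\A$, and lies over $\eta$ on Iwahori--Weyl groups.

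\begin{prop}\label{prop:comp}
\begin{enumerate}[(a)]
\item $\mc G$ has a companion. If $X$ is torsion-free, it has one with $Y = 0$.
\item Given $\eta$ and companions $\tilde{\mc G}'$, $\mc G'$, there is a companion $\tilde{\mc G}''$ of $\tilde{\mc G}$ with lifts $\tilde{\mc G}' \leftarrow \tilde{\mc G}'' \to \mc G'$ of the identity and of $\eta$. If $\eta$ is the identity, both are quotient maps by central tori.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Consider surjections $\Pi \to \Omega_\nr$ of finitely generated abelian groups with a $\Fr$-action of finite order. Call such a map, with kernel $Y$, a resolution if $Y_\Fr$ and $\Lambda := X \times_{\Omega_\nr} \Pi$ are torsion-free. To get one, take a permutation lattice $\Pi$ such that both $\Pi \to \Omega_\nr$ and $\Pi^\Fr \to \Omega$ are onto. Then $H^1(Y)$ injects into $H^1(\Pi) = 0$, and $\Lambda$ is an extension of $\Pi$ by $Q$. If $X$ is torsion-free, $\Pi = \Omega_\nr$ will do.

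Let $\Pi$ be a resolution. The roots of $G^{\vee,\I,\circ}$ lie in $Q \subset \Lambda$, and its coroots are linear forms on $X$, hence on $\Lambda$. This is a based root datum with an action of $\theta$. Let $\mc G^*_\Pi$ be the pinned unramified $F'$-group whose dual has this root datum. Its adjoint group $\mc G^*_0$ does not depend on $\Pi$. We identify its apartment $Q \otimes \R$ with $\A$, sending $0$ to $x$.

The element $n$ acts on $\A$ through $X_*(\mc T_\ad)_\I \rtimes W_0$, which lies in the Iwahori--Weyl group of $\mc G_0^*$. Represent it by an element $n'$ of the group generated by the Tits lifts of the simple reflections and the values of cocharacters at $p$. That group acts on $\A$ with finite kernel, and $n'\theta$ acts on $\A$ as $\Fr$, with finite order. So $n' \theta(n') \cdots \theta^{m-1}(n') = 1$ for some $m > 0$, and $n'$ defines an inner twist $\mc G_\Pi$ of $\mc G^*_\Pi$. Its Frobenius stabilizes an alcove of $\A$, so its standard torus contains a maximal $F'$-split torus. The projection $\Lambda \rtimes W_0 \to X \rtimes W_0$ is $\Fr$-equivariant by \eqref{eq:emb}. Thus $\mc G_\Pi$ is a companion.

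(b) We first check that any companion $\mc G'$ is isomorphic to $\mc G_\Pi$ with $\Pi = \Omega'_\nr$. Clearly $X' = \Lambda$. The coroots of $\mc G'$ are the primitive vectors of $Q$ that are negated by a reflection of $W_0$, and so are the roots of $G^{\vee,\I,\circ}$. Hence the root data agree. Pin $\mc G'$ over $F'_\nr$, at the vertex $x$ and the chamber of $\mc B$. Its Frobenius is then $\Ad(n'') \circ \theta$, where $n''$ acts on $\A$ like $n'$. So $n'$ and $n''$ differ by a cocycle in the integral points of $\mc T'_\ad$. By Lang's theorem that is a coboundary, and a change of pinning gives $n'' = n'$.

Now let $\tilde\Pi$ and $\Pi$ belong to $\tilde{\mc G}'$ and $\mc G'$, with the same $x$ and $n'$. Then $\tilde\Pi \times_{\Omega_\nr} \Pi$ is a resolution for $\tilde{\mc G}$, with kernel $\tilde Y \times Y$. Its two projections give morphisms of based root data, hence homomorphisms of pinned groups over $\mc G_0^*$. Twisting by $n'$ yields the lifts. If $\eta$ is the identity, both are surjective on cocharacter lattices.
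\end{proof}

A vector $v \in (Q \otimes \R)^\Fr$ defines semistandard parabolic subgroups $\mc P = \mc M \mc U$ of $\mc G$ and $\mc P' = \mc M' \mc U'$ of $\mc G'$. Each of them records precisely the position of $v$ relative to the reflection hyperplanes of $W_0$, so $\mc P \mapsto \mc P'$ is a bijection.

\begin{lem}\label{lem:inherit}
$\mc M'$ is a companion of $\mc M$, with the same $\mc C$. A product of companions is a companion of the product. If $E/F$ is finite separable and $\mc G_1'$ is a companion of an $E$-group $\mc G_1$, then $\mr{Res}_{E'/F'} \mc G_1'$ is a companion of $\mr{Res}_{E/F} \mc G_1$.
\end{lem}
\begin{proof}
The Iwahori--Weyl group of $\mc M$ consists of the elements of $W_\nr$ whose linear part fixes $v$, and its walls are the walls parallel to $v$. The same holds for $\mc M'$. Products are clear. Both Weil restrictions have the effect of inducing $\A$, $W_\nr$ and $Y$ along the residue field extension, and induction preserves coinvariants.
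\end{proof}

\section{Matching of cuspidal representations of finite groups}
\label{sec:finite}

For an adjoint $k$-group $\mc K$, let $\Cusp(\mc K)$ be the set of irreducible cuspidal unipotent representations of $K = \mc K(k)$. Let $\Aut(\mc K) \supset K$ be the group of $\mathbb F_p$-automorphisms of $\mr{Res}_{k/\mathbb F_p} \mc K$. We write $w_J$ for the longest element of a finite Coxeter group $W_J$. The following facts are known; (F1)--(F3) are in \cite[\S 3 and Table II]{Lus1}.

\begin{enumerate}[(F1)]
\item The cuspidal unipotent representations of a connected reductive $k$-group correspond bijectively, by pullback, to those of its adjoint group. For a direct product they are the tensor products.
\item A split group of type $A_m$ with $m \geq 1$ has none. In type $B_n$ or $C_n$ there is one if $n = r^2 + r$ and none otherwise. Its symbol is $(\{0,1,\ldots,2r\},\emptyset)$, and its degree is the same in both types.
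\item Let $R = LU \subset K$ be a maximal standard parabolic subgroup, of type $J$ inside the set $D$ of simple roots, and let $\sigma \in \Cusp(\mc L_\ad)$. Then $s = w_D w_J$ is an involution that stabilizes $J$ and $\sigma$. The representation $\mr{ind}_R^K \sigma$ has two constituents, whose degrees have a ratio $q_s > 1$. For $B_n \subset B_{n+1}$ and for $C_n \subset C_{n+1}$ one has $q_s = q^{2r+1}$.
\item If $\mc K$ is $k$-simple, every $\sigma \in \Cusp(\mc K)$ extends to $\Aut(\mc K)$. See \cite[Theorems 2.4 and 2.5]{Mal} and \cite[Theorem 2.3]{Spa}.
\item Let $l$ be an odd prime dividing $q^2+1$. Two unipotent characters of a group of type $B_n$ or $C_n$ lie in the same $l$-block if their symbols can be reduced to the same symbol by removing 2-cohooks \cite{FoSr,BMM,CaEn}. Such a removal deletes an entry $y \geq 2$ from one row and adds the new entry $y-2$ to the other row.
\end{enumerate}

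For each $\mathbb F_p$-isomorphism class of pairs $(\mc K,\sigma)$ with $\mc K$ $k$-simple, we fix once and for all an extension $\hat\sigma$ as in (F4). For general $\mc K$, the stabilizer $\Aut(\mc K)_\sigma$ is a product of wreath products. We extend $\sigma = \bigotimes_i \sigma_i$ to a representation $\hat\sigma$ of this group, using the $\hat\sigma_i$ and the permutations of isomorphic tensor factors. By Schur's lemma, the operators so defined on the space of $\sigma$ do not depend on how the factors are identified. Thus $\sigma \mapsto \hat\sigma$ is compatible with isomorphisms, products and restriction of scalars.

In the setting of (F3), every $g \in RsR$ is uniquely a product $u \dot s u_1$ with $u,u_1 \in U$ and $\dot s \in sL$. Let $m(g) \in \Aut(\mc L_\ad)$ be conjugation by $\dot s$. The function $T_s = \hat\sigma \circ m$ on $RsR$ and the identity span the Hecke algebra of $(K,R,\sigma)$. Give $R$ volume 1. Evaluating $T_s * T_s$ at $1$ and at $\dot s$, we find
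\begin{equation}\label{eq:quad}
T_s^2 = a \, T_s + |U|, \qquad \text{where } a \cdot \mr{id} = \sum\nolimits_{g \in \overline U \cap RsR} \hat\sigma(m(g))
\end{equation}
and $\overline U$ is opposite to $U$. We denote this scalar by $a(\mc K,J,\sigma)$.

\begin{prop}\label{prop:finite}
Let $\mc K$ and $\mc K'$ be adjoint $k$-groups with a $\Fr$-equivariant isomorphism between their Coxeter diagrams.
\begin{enumerate}[(a)]
\item There is a canonical bijection $\Cusp(\mc K) \to \Cusp(\mc K')$, $\sigma \mapsto \sigma'$. It preserves degrees, and it commutes with any pair of isomorphisms that have the same effect on the $k$-simple factors.
\item In the setting of (F3), $a(\mc K,J,\sigma) = a(\mc K',J,\sigma')$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Corresponding $k$-simple factors are either isomorphic, or Weil restrictions of groups of types $B_n$ and $C_n$ over the same field. In the first case use any isomorphism; by (F4) it does not matter which. In the second case use (F2).

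(b) Only the $k$-simple factor that meets $D \setminus J$ contributes to \eqref{eq:quad}, so let $\mc K$ be $k$-simple. If the isomorphism of diagrams preserves arrows, it comes from an isomorphism $\mc K \to \mc K'$, and we are done. Otherwise there is a multiple bond, and after enlarging $k$ we may assume that both groups are split and simple. By (F2), no maximal Levi subgroup of $B_2$, $G_2$ or $F_4$ has a cuspidal unipotent representation. What remains is to compare $B_n \subset B_{n+1}$ with $C_n \subset C_{n+1}$, for $n = r^2 + r > 0$.

In both cases $T_s$ has trace zero on $\mr{ind}_R^K \sigma$. So its two eigenvalues have ratio $-q^{2r+1}$, by (F3), and product $-|U| = -q^{2n+1}$. Therefore
\begin{equation}\label{eq:sign}
a = \pm q^{r^2}(q^{2r+1} - 1).
\end{equation}
To find the sign, choose an odd prime $l$ dividing $q^2+1$. We claim that $\sigma$ lies in the principal $l$-block of $L_\ad$. Removing the 2-cohooks at the entries $2,3,\ldots,2r$ turns its symbol into $(\{0,1\},\{0,\ldots,2r-2\})$. Up to shift this is the cuspidal symbol for $r-2$ if $r \geq 2$, and it is $(\{0\},\emptyset)$ if $r = 1$. So we eventually reach $(\{0\},\emptyset)$. Since $n$ is even, the symbol $(\{n\},\emptyset)$ of the trivial character also reduces to $(\{0\},\emptyset)$. The claim follows from (F5).

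Here $\mc L_\ad$ has no diagram automorphisms, so $m(g) \in L_\ad$. As $L \to L_\ad$ is onto, $\sum_{g \in \overline U \cap RsR} m(g)$ is central in $\Z[L_\ad]$. Central characters in one block are congruent, so
\[
a \equiv |\overline U \cap RsR| \pmod l .
\]
The right hand side counts the isotropic lines that are orthogonal to neither vector of a hyperbolic pair $e,f$. These are spanned by the isotropic vectors $e + y + cf$ with $y \perp e,f$ and $c \neq 0$. In the symplectic case $y \in k^{2n}$ and $c \in k^\times$ are arbitrary. In the orthogonal case $y \in k^{2n+1}$ is any anisotropic vector, and it determines $c$. Both counts give $(q-1)q^{2n}$, which is prime to $l$. Hence the sign in \eqref{eq:sign} is the same for $\mc K$ and $\mc K'$.
\end{proof}

\section{Hecke algebras and transfer of representations}
\label{sec:Hecke}

Let $\mf f$ be a $\Fr$-stable facet of $\A$, with parahoric subgroup $P_{\mf f} \subset G$. Let $\mc K_{\mf f}$ be the adjoint group of its reductive quotient. Up to canonical isomorphism it depends only on the affine span of $\mf f$, and its Weyl group is generated by the reflections in the walls that contain $\mf f$. By a \emph{type} we mean a pair $t = (\mf f,\sigma)$ with $\sigma \in \Cusp(\mc K_{\mf f})$, viewed as a representation of $P_{\mf f}$. Let $\mc H(G,t)$ be the algebra of compactly supported $\sigma$-spherical functions on $G$, where $P_{\mf f}$ has volume 1. We need three standard facts \cite{Mor1,Mor2,BuKu}.

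\begin{enumerate}[(T1)]
\item $\Hom_{P_{\mf f} \cap P_{\mf f_1}}(\sigma,\sigma_1)$ has dimension 1 if $\mf f$ and $\mf f_1$ have the same span and $\sigma \cong \sigma_1$. Otherwise it is zero.
\item The representations generated by their $\sigma$-isotypic part form a direct factor $\Rep(G)_t$ of $\Rep(G)$. The functor $\pi \mapsto \pi^t := \Hom_{P_{\mf f}}(\sigma,\pi)$ identifies it with the category of right $\mc H(G,t)$-modules. These factors together make up $\Rep(G)_\unip$, and Jacquet functors preserve unipotence.
\item Let $P = MU$ be semistandard, and suppose that all walls containing $\mf f$ are walls for $M$. Then $t$ restricts to a type $t_M$ for $M$, and $I_P^G : \Rep(M)_{t_M} \to \Rep(G)_t$ corresponds to coinduction along an embedding $\lambda_P : \mc H(M,t_M) \to \mc H(G,t)$. If $f$ is supported on the double coset of $m$, and $m^{-1}$ is positive for $P$, then $\lambda_P(f)$ is supported on $P_{\mf f} m P_{\mf f}$ with value $d^{-1/2} f(m)$ at $m$. Here $d \geq 1$ is the ratio of the volumes of the two double cosets.
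\end{enumerate}

If $w \in W$ stabilizes the span of $\mf f$ and the class of $\sigma$, then $\dot w$ induces an element of $\Aut(\mc K_{\mf f})_\sigma$. We define $T_w \in \mc H(G,t)$, with support $P_{\mf f} \dot w P_{\mf f}$, by
\begin{equation}\label{eq:Tw}
T_w(g \dot w h) = \sigma(g) \hat\sigma(\dot w) \sigma(h), \qquad g,h \in P_{\mf f}.
\end{equation}
This function depends only on its double coset, and $T_w^* = T_{w^{-1}}$.

Choose a $\Fr$-stable alcove whose closure contains $\mf f$. Let $\Delta$ be its set of simple affine roots, taken up to positive scalars, and let $\ell$ be the length function on $W_\nr$. Let $J \subset \Delta$ consist of the roots vanishing on $\mf f$, and put
\[
W_t = \{ w \in W : wJ = J,\ w\sigma \cong \sigma \}.
\]
For each $\Fr$-orbit $o \subset \Delta \setminus J$ with $W_{J \cup o}$ finite, (F3) gives an involution $s_o = w_{J \cup o} w_J \in W_t$. Write $a_o = a(\mc K_{J \cup o},J,\sigma)$.

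\begin{lem}\label{lem:basis}
\begin{enumerate}[(a)]
\item The $T_w$ with $w \in W_t$ form a basis of $\mc H(G,t)$. This algebra is generated by the $T_{s_o}$ and the $T_\omega$ with $\ell(\omega) = 0$. We have $T_w T_\omega = T_{w\omega}$ and
\[
T_w T_{s_o} = \begin{cases} T_{w s_o} & \text{if } \ell(w s_o) > \ell(w), \\ a_o T_w + q^{\ell(s_o)} T_{w s_o} & \text{otherwise.} \end{cases}
\]
\item $\Rep(G)_t$ and $\Rep(G)_{t_1}$ coincide if $t$ and $t_1$ are $W$-conjugate, and are orthogonal otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
As $W$ permutes the $\Fr$-stable alcoves transitively, we may assume that $t_1 = (\mf f_1,\sigma_1)$ belongs to a subset $J_1 \subset \Delta$. By (T1) and the Bruhat decomposition, the double cosets that intertwine $t_1$ with $t$ are indexed by the $w \in W$ with $wJ_1 = J$ and $w\sigma_1 \cong \sigma$. Each supports a line of intertwiners. For $t_1 = t$ this gives the basis.

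Take such a $w$, and a $\Fr$-orbit $o \subset \Delta \setminus J_1$; we form $s_o$ with respect to $J_1$. Suppose that $w$ makes $o$ negative. Then $w w_{J_1} = w_J w$ makes all of $J_1 \cup o$ negative. So $W_{J_1 \cup o}$ is finite and $\ell(w s_o) = \ell(w) - \ell(s_o)$. If instead $w$ keeps $o$ positive and $s_o$ is defined, then $w$ is minimal in $w W_{J_1 \cup o}$ and $\ell(w s_o) = \ell(w) + \ell(s_o)$. By induction $w = \omega s_{o_1} \cdots s_{o_m}$, where the lengths add and $\ell(\omega) = 0$. Then $\omega t_1 = t$, which proves (b).

For $w \in W_t$, the double coset of $\dot w$ consists of $q^{\ell(w)}$ cosets of $P_{\mf f}$. If $\ell(wv) = \ell(w) + \ell(v)$, the double cosets of $\dot w$ and $\dot v$ multiply to that of $\dot w \dot v$. By counting, the sum for $T_w T_v$ at $\dot w \dot v$ has a single term, so $T_w T_v = T_{wv}$. Finally $T_{s_o}$ is pulled back from the function $T_s$ of Section \ref{sec:finite}, so it satisfies \eqref{eq:quad}. This proves (a).
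\end{proof}

Let $\mc G'$ be a companion of $\mc G$. The groups $\mc K_{\mf f}$ and $\mc K'_{\mf f}$ have the same Coxeter diagram with $\Fr$-action. Proposition \ref{prop:finite}(a) thus gives a $W'$-equivariant bijection $t = (\mf f,\sigma) \mapsto t' = (\mf f,\sigma')$ between the types for $G$ and for $G'$.

\begin{thm}\label{thm:equiv}
The map $T_w \mapsto T_{\pr(w)}$ is a surjective $*$-homomorphism $\mc H(G',t') \to \mc H(G,t)$. There is an equivalence of categories
\[
\Rep(G)_\unip \to \{ \pi' \in \Rep(G')_\unip : C \text{ acts trivially} \}, \qquad \pi \mapsto \pi' ,
\]
such that $(\pi')^{t'} \cong \pi^t$ as $\mc H(G',t')$-modules for every $t$. This property determines $\pi'$ up to isomorphism.
\end{thm}
\begin{proof}
By \eqref{eq:quot} we have $W_t = W'_{t'}/Y^\Fr$, and $\pr$ preserves lengths. Lemma \ref{lem:basis}(a) and Proposition \ref{prop:finite}(b) show that the map is a homomorphism. Its kernel is generated by the $T_y - 1$ with $y \in Y^\Fr$.

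The group $C$ is generated by its maximal compact subgroup $C_0$ and the elements $y(p)$. The image of $C_0$ is central in every parahoric subgroup, so it acts trivially on unipotent representations. The elements $y(p)$ act on $(\pi')^{t'}$ as the operators $T_y^{\pm 1}$. Now (T2) gives the equivalence on $\Rep(G)_t$, and by Lemma \ref{lem:basis}(b) we can take the product over the $W$-orbits of types.

The homomorphism does not depend on the alcove, because \eqref{eq:Tw} does not. As $\hat\sigma$ is compatible with isomorphisms, conjugation by $\dot u$ sends $T_w \in \mc H(G,t)$ to $T_{uwu^{-1}} \in \mc H(G,ut)$, and likewise for $G'$. Hence $(\pi')^{t'} \cong \pi^t$ holds for all $t$ in an orbit once it holds for one.
\end{proof}

\begin{prop}\label{prop:transfer}
The transfer $\pi \mapsto \pi'$ has the following properties.
\begin{enumerate}[(a)]
\item It commutes with direct products, with restriction of scalars, and with twists by $X_\Wr(G) \subset X_\Wr(G')$.
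\item If $\eta'$ lifts $\eta$, then $\eta^*\pi$ is unipotent and $(\eta^*\pi)' \cong \eta'^*(\pi')$.
\item $(I_P^G \tau)' \cong I_{P'}^{G'}(\tau')$ for $\tau \in \Rep(M)_\unip$.
\item An irreducible $\pi$ is supercuspidal, tempered or essentially square-integrable if and only if $\pi'$ is so. Cuspidal supports and Langlands data correspond.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The basis \eqref{eq:Tw} is compatible with products and restriction of scalars because $\hat\sigma$ is. Twisting by $\chi$ multiplies the action of $T_w$ by $\chi(w)^{-1}$.

(b) The groups $\tilde G$ and $G$ have the same types. It suffices to show that $\eta^*\pi$ is unipotent and that
\begin{equation}\label{eq:pull}
(\eta^*\pi)^t = \pi^t, \qquad \text{with } T_w \text{ acting as } T_{\eta(w)},
\end{equation}
for the same then holds for $\eta'$. The inclusion $\pi^t \subset (\eta^*\pi)^t$ is a map between exact functors that commute with direct sums. So to prove equality and unipotence we may take $\pi = \mr{ind}_{P_{\mf f_1}}^G \sigma_1$. As a vector space this is a direct sum of conjugates of $\sigma_1$, so $\eta^*\pi$ is unipotent.

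The group $P_{\mf f}$ is the product of $\eta(\tilde P_{\mf f})$ and the parahoric subgroup of $Z_G(\mc S)$. Hence $P_{\mf f}$ and $\tilde P_{\mf f}$ have the same orbits on $G/P_{\mf f_1}$. By Mackey's formula, the orbit of $\dot w P_{\mf f_1}$ contributes
\[
\Hom_{P_{\mf f} \cap P_{w\mf f_1}}(\sigma,w\sigma_1) \subset \Hom_{\tilde P_{\mf f} \cap \tilde P_{w\mf f_1}}(\sigma,w\sigma_1)
\]
to the two spaces, and this is an equality by (T1). Finally, $T_w$ acts on $\varphi \in \pi^t$ by the sum of $\pi(\eta g)^{-1} \varphi \, T_w(g)$ over $g \in \tilde P_{\mf f} \backslash \tilde P_{\mf f} \dot w \tilde P_{\mf f}$. The map $\eta$ matches this term by term with the sum for $T_{\eta(w)}$.

(c) Let $v$ define $P$. Every type for $M$ arises as in (T3): move a $\Fr$-fixed point of its facet slightly in the direction $v$. Write $T^M_w$ and $\ell_M$ for the basis and the length function of $M$. Since $M$ and $G$ have the same $\mc K_{\mf f}$ and $\hat\sigma$, (T3) says that
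\[
\lambda_P(T^M_w) = q^{(\ell_M(w) - \ell(w))/2} \, T_w \quad \text{if } \dot w^{-1} \text{ is positive for } P,
\]
and the same formula holds for $P'$. Given a basis element $T_w^{M'}$, choose $\mu \in Q^\Fr$ that is represented by central elements of $M$ and of $M'$, and so far out that the formula applies to $\mu$ and to $\mu w$ in both groups. As $T_w^{M'} = (T_\mu^{M'})^{-1} T_{\mu w}^{M'}$, we see that the homomorphisms of Theorem \ref{thm:equiv} intertwine $\lambda_{P'}$ with $\lambda_P$. For both $M'$ and $G'$ their kernel is generated by the central elements $T_y - 1$, so they also intertwine coinduction.

(d) If $\pi'$ is a subquotient of $I_{P'}^{G'} \tau_1$ with $\tau_1$ irreducible, then $\tau_1$ is unipotent and trivial on $C$. So by (c), the embeddings of $\pi$ and of $\pi'$ into parabolically induced representations correspond. This settles supercuspidality and cuspidal supports. The absolute value of the central character of $\tau \in \Irr_\unip(M)$ is read off from the $T^M_\mu$ with $\dot\mu$ central, so that of $\tau'$ is its pullback along $\pr$. The relative roots of $G$ and $G'$ agree up to positive multiples. Casselman's criteria \cite[III.1.1 and III.2.2]{Wal} now give the claims on temperedness and square-integrability, and with (c) the claim on Langlands data follows.
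\end{proof}

Restriction $X_\unr(G') \to X_\unr(C)$ is a surjection of compact tori. Choose a measurable section $\xi \mapsto \chi_\xi$ that is a continuous local homomorphism near 1. Then $(\pi,\xi) \mapsto \chi_\xi \otimes \pi'$ identifies the tempered unipotent dual of $G'$ with the product of that of $G$ and $X_\unr(C)$.

\begin{lem}\label{lem:planch}
In these coordinates the Plancherel measures satisfy $\nu_{G'} = q^{-\mb a/2} \, \nu_G \times \nu_C$.
\end{lem}
\begin{proof}
By \cite{BHK}, the part of $\nu_G$ belonging to $t$ is $\dim(\sigma) \mr{vol}(P_{\mf f})^{-1} \nu_t$. Here $\nu_t$ is the unique positive measure on the unitary dual of $\mc H(G,t)$ with $\int \mr{tr}(T_w) \, \mr d\nu_t = \delta_{w,1}$. Let $\mr d\xi = \mr{vol}(C_0) \nu_C$ be the Haar probability measure on $X_\unr(C) = \Hom(Y^\Fr,S^1)$. For $w \in W'_{t'}$, the integral of $\mr{tr}(T_w)$ against $\nu_t \times \mr d\xi$ is
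\[
\delta_{\pr(w),1} \int \chi_\xi(w)^{-1} \, \mr d\xi = \delta_{w,1}.
\]
Thus $\nu_{t'} = \nu_t \times \mr d\xi$. Further $\dim \sigma' = \dim \sigma$. The order and the dimension of the reductive quotient of $P_{\mf f}$ depend only on the action of $W_J$ and $\Fr$ on $X \otimes \Q$. We have $X' \otimes \Q = (X \oplus Y) \otimes \Q$ and $\dim G'^\vee = \dim G^{\vee,\I} + \dim \mc C$. So \eqref{eq:vol} gives $\mr{vol}(P'_{\mf f}) = q^{\mb a/2} \mr{vol}(P_{\mf f}) \mr{vol}(C_0)$.
\end{proof}

\section{Transfer of Langlands parameters}
\label{sec:Lpar}

\begin{lem}\label{lem:dual}
There is a $\Fr$-equivariant exact sequence
\[
1 \to G^{\vee,\I} \to G'^\vee \to C^\vee \to 1 ,
\]
compatible with lifts and with the three operations of Lemma \ref{lem:inherit}. The maps $Z(G'^\vee) \to C^\vee$ and $Z(G'^\vee)^\Fr \to (C^\vee)^\Fr$ are surjective.
\end{lem}
\begin{proof}
Dualizing $X = X'/Y$ gives $1 \to T^{\vee,\I} \to T'^\vee \to C^\vee \to 1$. The first map matches the simple roots and coroots. So it induces a pinned homomorphism $G^{\vee,\I,\circ} \to G'^\vee$, with central kernel and with image containing the derived group. It also sends $Z(G^\vee)^\I$ into the centre. By \eqref{eq:centre} these glue to a homomorphism on $G^{\vee,\I}$, whose kernel and cokernel can be computed on $T^{\vee,\I}$. Equivariance and the compatibilities hold on tori and pinnings, hence everywhere.

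The map of tori $Z(G'^\vee)^\circ \to C^\vee$ is onto. As $\Fr$ has finite order, it is also onto on the identity components of the fixed points, and $(C^\vee)^\Fr$ is connected.
\end{proof}

We obtain an inclusion $G'^\vee_\ad \subset G^\vee_\ad$, covered by a homomorphism $j : G'^\vee_\Sc \to G^\vee_\Sc$ that maps centre to centre. Both $\chi_{\mc G}$ and $\chi_{\mc G'}$ are given by the vector in \eqref{eq:kott}. Therefore we may, and do, take $\chi^e_{\mc G'} = \chi^e_{\mc G} \circ j$.

An unramified parameter $\phi$ for $G$ amounts to a semisimple element $\phi(\Fr) \in G^{\vee,\I} \Fr$ together with a homomorphism $SL_2(\C) \to G^{\vee,\I}$ that commutes with it. Two of these are equivalent precisely when they are $G^{\vee,\I}$-conjugate. Let $\phi'$ denote the same data, regarded as a parameter for $G'$.

\begin{prop}\label{prop:param}
\begin{enumerate}[(a)]
\item The sequence $1 \to Z_{G^\vee}(\phi) \to Z_{G'^\vee}(\phi') \to (C^\vee)^\Fr \to 1$ is exact.
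\item The map $(\phi,\rho) \mapsto (\phi,\rho)' := (\phi',\rho \circ j)$ is a bijection from $\Phi_{\nr,e}(G)$ onto the set of elements of $\Phi_{\nr,e}(G')$ whose image in $\Phi_\nr(C)$ is trivial.
\item This bijection commutes with products, restriction of scalars, twists by $X_\Wr(G)$ and, on parameters, with ${}^L\eta$. It respects boundedness, discreteness, cuspidality, cuspidal supports, Langlands data and the multiplicities $[\rho^M : \rho]$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If $g \in G'^\vee$ conjugates one parameter of the form $\phi'$ to another, then its image in $C^\vee$ is fixed by $\Fr$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:conj}
g \in G^{\vee,\I} \cdot Z(G'^\vee)^\Fr .
\end{equation}
Since $Z(G'^\vee)^\Fr$ centralizes $\phi'$ and maps onto $(C^\vee)^\Fr$, the sequence is exact.

(b) By \eqref{eq:conj}, $\phi \mapsto \phi'$ is injective on equivalence classes. Suppose that a parameter for $G'$ sends $\Fr$ to $s \Fr$ and has trivial image in $\Phi_\nr(C)$. Then $s$ maps into $(1-\Fr)C^\vee$. After conjugation by an element of $Z(G'^\vee)$ we have $s \in G^{\vee,\I}$, and the parameter has the form $\phi'$.

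By \eqref{eq:conj} again, the centralizers of $\phi$ and $\phi'$ have the same image in $G^\vee_\ad$. Taking preimages, we find that $j$ presents $Z^1(\phi)$ as a pushout:
\begin{equation}\label{eq:push}
Z^1(\phi) = Z^1(\phi') \times^{Z(G'^\vee_\Sc)} Z(G^\vee_\Sc).
\end{equation}
So the representations of $\mc S_\phi$ over $\chi^e_{\mc G}$ are the same as those of $\mc S_{\phi'}$ over $\chi^e_{\mc G'}$.

(c) The first sentence follows from Lemma \ref{lem:dual}. Boundedness is clear, and discreteness means that the groups in \eqref{eq:push} are finite.

We turn to Levi subgroups. The simple roots of $G^\vee$ restrict to those of $G'^\vee$. Hence ${}^L M$ and ${}^L M'$ are the centralizers of one and the same torus in $G'^\vee_\ad$, and a hyperbolic element of that torus is positive for $P$ if and only if it is so for $P'$. Enhancements for $M$ and for $G$ are compared through $M^\vee_\Sc \to M^\vee_c \subset G^\vee_\Sc$, where $M_c^\vee$ is the preimage of $M^\vee$. These maps commute with $j$, and \eqref{eq:push} remains true after intersection with $M^\vee_c$ and $M'^\vee_c$. This gives the equality of multiplicities. Langlands data come from the polar decomposition of $\phi(\Fr)$, which is the same in both groups.

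Finally, the cuspidal support \cite[\S 7]{AMS} is constructed inside the group $Z^1(\phi|_{\mb W_F})$. The generalized Springer correspondence assigns to $(\phi|_{SL_2},\rho)$ a torus in that group and a cuspidal pair for its centralizer. The torus defines the Levi subgroup. The cuspidal pair gives the new homomorphism from $SL_2(\C)$ and the new enhancement, and $\phi(\Fr)$ is corrected by an element of the torus determined by the two homomorphisms from $SL_2(\C)$. Now \eqref{eq:push} holds also for $\phi|_{\mb W_F}$. Such a pushout along finite central subgroups changes neither the unipotent variety, nor the parabolic subgroups, nor the equivariant local systems with the given central character. So the construction has corresponding outcomes for $G$ and $G'$, and by \eqref{eq:conj} two outcomes are conjugate for $G$ if and only if they are so for $G'$. Cuspidality is the case where the Levi subgroup is the whole group.
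\end{proof}

\section{The correspondence and its properties}
\label{sec:LLC}

Apply Theorem \ref{thm:input} to a companion $\mc G'$. By its property (c), $C$ acts trivially on an irreducible unipotent representation of $G'$ if and only if the parameter of that representation has trivial image in $\Phi_\nr(C)$. In view of Theorem \ref{thm:equiv} and Proposition \ref{prop:param}(b), the rule
\begin{equation}\label{eq:LLC}
(\phi_\pi,\rho_\pi)' = (\phi_{\pi'},\rho_{\pi'})
\end{equation}
defines a bijection $\Irr_\unip(G) \to \Phi_{\nr,e}(G)$.

By Proposition \ref{prop:comp}(b), any two companions are central quotients of a third one. The transfers of $\pi$ and of $(\phi,\rho)$ to that group arise from either of the first two by pullback (Proposition \ref{prop:transfer}(b)) and by the dual homomorphism, and the component groups do not change. So by the last sentence of Theorem \ref{thm:input}, all companions give the same bijection \eqref{eq:LLC}, once the normalizing choices are made for their common adjoint group.

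\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(k)]
Use the companions from Lemma \ref{lem:inherit}, and for (k) use a lift of $\eta$. Every notion occurring in (a), (b) and (d)--(k) is preserved by the two transfers, by Propositions \ref{prop:transfer} and \ref{prop:param}(c). So these properties follow from the same properties in Theorem \ref{thm:input}.

For (c), we see from \eqref{eq:centre} that $\phi_\pi = z \phi_0$, where $z \in X_\Wr(G)$ and $\phi_0$ is the image of an unramified parameter for $G_\ad$. By (b) and (k),
\begin{equation}\label{eq:ad}
z^{-1} \otimes \pi \text{ occurs in the pullback of an element of } \Irr_\unip(G_\ad).
\end{equation}
Hence $\pi$ has central character $z|_{Z(G)}$. The character of $Z(G)$ attached to $\phi_0$ is trivial, so the one attached to $z\phi_0$ is $z|_{Z(G)}$ as well \cite[\S 10.1--10.2]{Bor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(l)]
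Write $(\phi,\rho)$ for the enhanced parameter of $\delta$, and $h_G$ for the measure \eqref{eq:HII}. The map $(\delta,\xi) \mapsto \chi_\xi \otimes \delta'$ identifies $\mc O \times X_\unr(C)$ with the orbit $\mc O'$ of $\delta'$, locally near $\xi = 1$. By Proposition \ref{prop:transfer}(c), parabolic induction takes these coordinates to those of Lemma \ref{lem:planch}. We claim that
\begin{equation}\label{eq:h}
h_{G'} = q^{-\mb a/2} \, h_G \times h_C .
\end{equation}
Since $\nu_{G'} = h_{G'}$ and $\nu_C = h_C$ by Theorem \ref{thm:input}, Lemma \ref{lem:planch} then gives $\nu_G = h_G$.

The dimension of $\rho$ is unchanged by transfer. For the $\gamma$-factors we argue as in \cite[\S 4]{Sol3}. Write $\mr{Lie}(G^\vee) = \mr{Lie}(G^\vee)^\I \oplus \mf r$. As $\mf r^\I = 0$, the L-function of $\mf r$ is 1. Its conductor is $\mb a$ and $\phi$ is bounded, so $|\gamma(0,\mf r,\psi)| = |\epsilon(0,\mf r,\psi)| = q^{\mb a/2}$ \cite[\S 3.4]{Tat}. By Lemma \ref{lem:dual},
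\[
\Ad_{G',M'} \circ \phi' \cong (\Ad_{G,M} \circ \phi)^\I \oplus \Ad_{C,C} ,
\]
and the $\gamma$-factor of an unramified representation depends on the field only through $q$. So the $\gamma$-factors satisfy \eqref{eq:h}, including the factor $q^{-\mb a/2}$.

It remains to treat $|Z_{(M/A_M)^\vee}(\phi)|^{-1} \mr d\mc O$. Let $K_\phi$ be the maximal compact subgroup of $Z_{M^\vee}(\phi)$. Since $\phi$ is discrete, $K_\phi^\circ$ is the compact part of $Z(M^\vee)^{\mb W_F,\circ}$, and twisting identifies it locally with $\mc O$. The map $M^\vee \to A_M^\vee$ restricts to a covering $K_\phi \to X_\unr(A_M)$, with kernel $Z_{(M/A_M)^\vee}(\phi)$. Therefore our measure is locally the Haar probability measure of $K_\phi$, multiplied by the mass $(1-q^{-1})^{-\dim A_M}$ of $X_\unr(A_M)$. Proposition \ref{prop:param}(a) for $M$ gives an exact sequence
\[
1 \to K_\phi \to K_{\phi'} \to K_C \to 1 ,
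\]
where $K_C \subset (C^\vee)^\Fr$ is the analogous group for $C$. Haar probability measures are multiplicative in exact sequences, and $\dim A_{M'} = \dim A_M + \dim A_C$. This proves \eqref{eq:h}.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

We use one more statement about groups that split over an unramified extension \cite[Theorem 1]{FOS1}. For a supercuspidal unipotent representation of a simple group of that kind, there is, up to weakly unramified twists, only one discrete unramified parameter whose adjoint $\gamma$-factor at 0 is a rational multiple of the formal degree, as functions of $q$. Unramified Weil restriction affects neither quantity, up to sign.

Let $\pi \mapsto \phi^\flat_\pi$ come from a second family that respects parabolic induction and satisfies (a), (c), (k) and (l). We must show that $\phi^\flat_\pi = z\phi_\pi$ for some $z \in X_\Wr(G)$. By (c), such a $z$ is automatically trivial on $Z(G)$.

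First we note that $\phi^\flat$ commutes with weakly unramified twists. For a $z$-extension $\tilde{\mc G} \to \mc G$ the map $\Phi_\nr(G) \to \Phi_\nr(\tilde G)$ is injective, so by (k) we may assume that $\mc G_{\mr{der}}$ is simply connected. Then any $\chi \in X_\Wr(G)$ comes from a weakly unramified character of the torus $\mc D = \mc G/\mc G_{\mr{der}}$, and $\chi \otimes \pi$ is the pullback of $\pi \boxtimes \chi$ along $\mc G \to \mc G \times \mc D$. Apply (a), (k), and (c) for $\mc D$.

\begin{lem}\label{lem:unique}
Let $\tau$ be a unitary supercuspidal unipotent representation of a Levi subgroup $L$ of $G$. Then $\phi^\flat_\tau = z\phi_\tau$ for some $z \in X_\Wr(G)$.
\end{lem}
\begin{proof}
We first find $z_L \in X_\Wr(L)$ with $\phi^\flat_\tau = z_L \phi_\tau$. By \eqref{eq:ad}, (k) and (a), we may assume for this that $\mc L$ is adjoint and $F$-simple. Then it has a companion with $Y = 0$, which is a Weil restriction of a simple group. Transfer divides formal degrees and absolute values of $\gamma$-factors by the same factor $q^{\mb a/2}$. So (l) and the quoted theorem provide $z_L$.

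Now let $L$ be general. By (c), $z_L$ is unitary. For $\chi \in X_\unr(L)$ we have $\phi^\flat_{\chi \otimes \tau} = \phi_{z_L \chi \otimes \tau}$. By (l) for both families, the Plancherel densities at the representations induced from $\chi \otimes \tau$ and from $z_L\chi \otimes \tau$ have a ratio in $\Q^\times$. Being a rational function of $\chi$, this ratio is constant.

Choose $t$ as in (T3), such that $\tau$ contains $t_L$. As $\tau$ is supercuspidal, all elements of $X_t := W_{t_L}$ have length zero for $L$, and $\mc H(L,t_L) = \C[X_t]$. The algebra $\mc H(G,t)$ is an affine Hecke algebra with translation group $X_t$, whose reduced root system $\Sigma$ spans $X_t \cap W_\af$ (see \cite[\S 1--2]{Lus2} and \cite[\S 3]{Sol1}). Its Plancherel density at the module induced from a unitary character $\zeta$ of $X_t$ is given by Macdonald's formula \cite{Opd1}: up to a constant it is
\[
\prod_{\alpha \in \Sigma} \frac{1 - \zeta(\alpha)^2}{(1 - u_\alpha \zeta(\alpha))(1 + v_\alpha \zeta(\alpha))}, \qquad |u_\alpha| = (q_s q_{s_1})^{-1/2}, \quad |v_\alpha| = (q_{s_1}/q_s)^{1/2} .
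\]
Here $q_s$ and $q_{s_1}$ are the parameters of two adjacent walls orthogonal to $\alpha$. By (F3) both exceed 1. So the factors for $\pm\alpha$, as a function of $\zeta(\alpha)$, have a unique pole of largest modulus, and the other factors cannot cancel it. Multiplying $\zeta$ by $z_L$ preserves the poles, so $z_L(\alpha) = 1$ for all $\alpha \in \Sigma$.

Thus $z_L$ defines a character of $X_t/(X_t \cap W_\af) \subset \Omega$, which we extend to $z \in X_\Wr(G)$. The representations $z \otimes \tau$ and $z_L \otimes \tau$ give the same $\C[X_t]$-module, so they are isomorphic. Hence $z\phi_\tau = z_L\phi_\tau = \phi^\flat_\tau$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\pi$ be the Langlands quotient of $I_P^G(\nu \otimes \pi_M)$ with $\pi_M$ tempered. The cuspidal support of $\pi_M$ is an unramified twist of some $\tau$ as in Lemma \ref{lem:unique}; take $z$ from that lemma. The cuspidal support map preserves the infinitesimal character, that is, the class of $\phi(\Fr,\mr{diag}(q^{-1/2},q^{1/2}))$. So by (g), $\phi^\flat_{\pi_M}$ and $z\phi_{\pi_M}$ have the same infinitesimal character, and by (d) both are bounded.

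A bounded parameter is determined by its infinitesimal character. Indeed, the polar decomposition recovers $\phi(\Fr)$ and the semisimple element of the $\mf{sl}_2$-triple in its centralizer, and that element determines the triple up to conjugacy. Therefore $\phi^\flat_{\pi_M} = z\phi_{\pi_M}$, and (i) gives $\phi^\flat_\pi = z\phi_\pi$.
\end{proof}

\begin{thebibliography}{BMM}

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld, ``Generalizations of the Springer correspondence and cuspidal Langlands parameters'', Manuscripta Math. \textbf{157} (2018), 121--192.

\bibitem[Bor]{Bor} A. Borel, ``Automorphic L-functions'', Proc. Sympos. Pure Math. \textbf{33}.2 (1979), 27--61.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, J. Michel, ``Generic blocks of finite reductive groups'', Ast\'erisque \textbf{212} (1993), 7--92.

\bibitem[BHK]{BHK} C. Bushnell, G. Henniart, P. Kutzko, ``Types and explicit Plancherel formulae for reductive $p$-adic groups'', Clay Math. Proc. \textbf{13} (2011), 55--80.

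\bibitem[BuKu]{BuKu} C. Bushnell, P. Kutzko, ``Smooth representations of reductive $p$-adic groups: structure theory via types'', Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[CaEn]{CaEn} M. Cabanes, M. Enguehard, ``On unipotent blocks and their ordinary characters'', Invent. Math. \textbf{117} (1994), 149--164.

\bibitem[FOS1]{FOS1} Y. Feng, E. Opdam, M. Solleveld, ``Supercuspidal unipotent representations: L-packets and formal degrees'', J. \'Ec. polytech. Math. \textbf{7} (2020), 1133--1193.

\bibitem[FOS2]{FOS2} Y. Feng, E. Opdam, M. Solleveld, ``On formal degrees of unipotent representations'', J. Inst. Math. Jussieu \textbf{21} (2022), 1947--1999; arXiv:1910.07198.

\bibitem[FoSr]{FoSr} P. Fong, B. Srinivasan, ``The blocks of finite classical groups'', J. reine angew. Math. \textbf{396} (1989), 122--191.

\bibitem[Fuj]{Fuj} A. Fujii, ``The local Langlands correspondence of essentially unipotent supercuspidal representations for disconnected reductive groups'', arXiv:2604.25198.

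\bibitem[Hai1]{Hai1} T. Haines, ``On Satake parameters for representations with parahoric fixed vectors'', Int. Math. Res. Not. (2015), 10367--10398.

\bibitem[Hai2]{Hai2} T. Haines, ``Dualities for root systems with automorphisms and applications to non-split groups'', Represent. Theory \textbf{22} (2018), 1--26.

\bibitem[HII]{HII} K. Hiraga, A. Ichino, T. Ikeda, ``Formal degrees and adjoint $\gamma$-factors'', J. Amer. Math. Soc. \textbf{21} (2008), 283--304; correction, 1211--1213.

\bibitem[KaPr]{KaPr} T. Kaletha, G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Lus1]{Lus1} G. Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conference Series \textbf{39}, American Mathematical Society, 1978.

\bibitem[Lus2]{Lus2} G. Lusztig, ``Classification of unipotent representations of simple $p$-adic groups'', Int. Math. Res. Not. (1995), 517--589.

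\bibitem[Lus3]{Lus3} G. Lusztig, ``Classification of unipotent representations of simple $p$-adic groups II'', Represent. Theory \textbf{6} (2002), 243--289.

\bibitem[Mal]{Mal} G. Malle, ``Extensions of unipotent characters and the inductive McKay condition'', J. Algebra \textbf{320} (2008), 2963--2980.

\bibitem[Mor1]{Mor1} L. Morris, ``Tamely ramified intertwining algebras'', Invent. Math. \textbf{114} (1993), 1--54.

\bibitem[Mor2]{Mor2} L. Morris, ``Level zero G-types'', Compositio Math. \textbf{118} (1999), 135--157.

\bibitem[Oha]{Oha} K. Ohara, ``On parameters of Hecke algebras for $p$-adic groups'', preprint, 2025.

\bibitem[Opd1]{Opd1} E. Opdam, ``On the spectral decomposition of affine Hecke algebras'', J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[Opd2]{Opd2} E. Opdam, ``Affine Hecke algebras and the conjectures of Hiraga, Ichino and Ikeda on the Plancherel density'', arXiv:1807.10232.

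\bibitem[Ric]{Ric} T. Richarz, ``On the Iwahori Weyl group'', Bull. Soc. Math. France \textbf{144} (2016), 117--124.

\bibitem[SiZi]{SiZi} A. Silberger, E.-W. Zink, ``Langlands classification for L-parameters'', J. Algebra \textbf{511} (2018), 299--357.

\bibitem[Sol1]{Sol1} M. Solleveld, ``A local Langlands correspondence for unipotent representations'', Amer. J. Math. \textbf{145} (2023), 673--719.

\bibitem[Sol2]{Sol2} M. Solleveld, ``Langlands parameters, functoriality and Hecke algebras'', Pacific J. Math. \textbf{304} (2020), 209--302.

\bibitem[Sol3]{Sol3} M. Solleveld, ``On unipotent representations of ramified $p$-adic groups'', Represent. Theory \textbf{27} (2023), 669--716; arXiv:1912.08451.

\bibitem[Sp\"a]{Spa} B. Sp\"ath, ``Extensions of characters in type D and the inductive McKay condition, II'', arXiv:2304.07373.

\bibitem[Tat]{Tat} J. Tate, ``Number theoretic background'', Proc. Sympos. Pure Math. \textbf{33}.2 (1979), 3--26.

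\bibitem[Wal]{Wal} J.-L. Waldspurger, ``La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)'', J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
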